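\documentclass[reqno, oneside]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lt}{\mathfrak t}
\newcommand{\m}{\mathfrak m}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\D}{\mathfrak D}
\newcommand{\R}{\bar{\mathcal R}}
\newcommand{\bJ}{\bar J}
\newcommand{\bVr}{\overline{Vr}}
\newcommand{\bPr}{\overline{Pr}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\bx}{\mathbf x}
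\newcommand{\by}{\mathbf y}
\newcommand{\ev}[1]{\langle #1\rangle}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A Chain of Verlinde-Type Spaces]{A Chain of Verlinde-Type Spaces
and the Modular Group Action for the Small Quantum Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ideal $\bPr$ of projective characters and the Verlinde
algebra $\bVr$ of the small quantum group are the first and the last of
$N+1$ layers $Vr_d$ of its Grothendieck ring, where $N$ is the number of
positive roots. Every layer carries an explicit action of the modular group,
and the representation generated by the Grothendieck ring is
$\bigoplus_d Vr_d\otimes S^d\C^2$. This extends Kerler's decomposition for
$\mathfrak{sl}_2$ to all simple Lie algebras. More generally, we determine
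the action on a subspace of the center built from diagonal harmonics. In type
$A$ this subspace has the dimension conjectured for the whole center, and for
$\mathfrak{sl}_3$ and $\mathfrak{sl}_4$ at roots of unity of prime order it
is the whole center.
\end{abstract}

\maketitle

\section{Introduction and Notations}\label{sec:In}

Let $u$ be the small quantum group of a simple Lie algebra $\Lg$ at a root of
unity of odd order $l$, and let $\R$ be its complexified Grothendieck ring.
Put $\Lambda=Q/lQ$, where $Q$ is the root lattice. The ring $\R$ has a
Verlinde quotient $\bVr=\R/\bJ$, coming from the fusion category of
\cite{AP}, which is modelled on the anti-invariants of the Weyl group $W$ in
$\C[\Lambda]$. For simply laced $\Lg$, Lachowska \cite[Theorem 3.7]{La1}
proved that the ideal $\bPr\subset\R$ of projective characters is modelled in
the same way on the invariants $(Vr)^+=\C[\Lambda]^W$. She also showed that
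$\bPr$ is stable under the projective action of $SL_2(\ZZ)$ which
Lyubashenko and Majid \cite{LM} defined on the center $\Z$ of $u$.

The ideal $\bPr$ is now understood as the Higman ideal of $u$ \cite{LQ3}, and
its modular invariance holds in any factorizable finite ribbon category
\cite{GR}. For $\mathfrak{sl}_2$ it is part of a Weil representation
\cite{CKWZ}. In that case the whole center is known as well: Kerler's
decomposition \cite{Ke} (see \cite{Ch} for a proof and \cite{FGST} for even
roots of unity) reads
\begin{equation}\label{eq:Kerler}
\Z\simeq\bPr\oplus(\bVr\otimes\C^2).
\end{equation}
In higher rank much work has gone into the size of $\Z$, which is governed by
diagonal coinvariants \cite{LQ1,LQ2,BBASV,BL,HKL}. To our knowledge the
modular group action has not been determined there beyond the Higman ideal.

The purpose of this paper is to determine it on everything that $\R$
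generates, and on a still larger subspace. Let $N$ be the number of positive
roots, and let $H_d$ be the space of $W$-harmonic polynomials of degree $d$.
The spaces
\begin{equation}\label{eq:Vrd}
Vr_d=(\C[\Lambda]\otimes H_d)^W,\qquad 0\le d\le N,
\end{equation}
interpolate between the invariants and the anti-invariants. They are modules
over $(Vr)^+$, and the Weil representation on $\C[\Lambda]$ acts on each of
them. We show (Theorem~\ref{thm:chain}) that the ribbon element defines a
chain of ideals
$$
\bPr=\R_0\subset\R_1\subset\dots\subset\R_{N-1}=\bJ\subset\R_N=\R,
\qquad \R_d/\R_{d-1}\simeq Vr_d .
$$
The main theorem of \cite{La1} is the case $d=0$. We then prove
(Theorem~\ref{thm:envelope}) that the representation of the modular group
generated by $\R$ is
$$
\cM\simeq\bigoplus_{d=0}^N Vr_d\otimes S^d\C^2 .
$$
For $N=1$ this is \eqref{eq:Kerler}.

Both statements follow from Theorem~\ref{thm:main}, which gives an explicit
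equivariant embedding
$$
\iota:(\C[\Lambda]\otimes\cH)^W\hookrightarrow\Z .
$$
Here $\cH$ is a space of diagonal harmonics of dimension $(h+1)^r$, where $h$
is the Coxeter number and $r$ is the rank, and $SL_2(\ZZ)$ acts on $\cH$ by
linear substitutions in the two sets of variables. For $\mathfrak{sl}_n$, the
map $\iota$ is onto exactly when the dimension formula for $\Z$ conjectured
in \cite{LQ2} holds. We do not prove that conjecture. It is known for $n\le4$
and prime $l>n$, so in these cases we obtain the entire representation
(Corollary~\ref{cor:A}).

The method is to let the trace of a baby Verma module depend on two
parameters. One deforms the highest weight, the other twists the trace, and
the modular group mixes them linearly. Derivatives of these traces at the
origin give $\iota$. Several ingredients are borrowed. The deformation of the
highest weight is that of \cite{AJS}. The two parameters are the holonomies
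of a flat connection on a torus, as in the non-semisimple field theories of
\cite{BCGP,DGP}; Lemma~\ref{lem:tau} and the Hopf link formula
\eqref{eq:hopf} are familiar there. Congruences like those of
\S\ref{sec:mod} underlie the geometric approach of \cite{BBASV,BL}, and the
value of $\dim\cH$ is deduced from a theorem of \cite{BL}. The results of
\S\ref{sec:chain} on $\R$ and $\cM$ do not depend on that theorem. Finally,
\cite{LQ1,LQ2} use coherent sheaves to construct an $\mathfrak{sl}_2$-action
on the blocks of $\Z$, and a subalgebra generated by the Harish-Chandra
center and a Poisson bivector. These look like geometric counterparts of our
linear action and of $\cM$, but we do not compare them.

The plan is as follows. In \S\ref{sec:tr} we introduce the twisted traces and
compute their modular transformations. In \S\ref{sec:mod} we define $\cH$ and
construct $\iota$. In \S\ref{sec:chain} we locate $\R$, $\bPr$ and $\bVr$ in
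the image of $\iota$, and compare their properties.

\subsection*{Definitions and notations.}
The Lie algebra $\Lg$ is simple, of any type, with positive roots $R_+$,
simple roots $\alpha_i$ and weight lattice $P$. We put $\Lt=P\otimes\C$,
normalize the inner product so that $(\alpha,\alpha)=2$ for short roots, and
write $\varepsilon$ for the sign character of $W$. Throughout, $l\ge h$ is
odd, prime to the determinant of the Cartan matrix, and prime to $3$ in type
$G_2$. Then $\Lambda=Q/lQ=P/lP$, and the inner product is nondegenerate on
$\Lambda$. We fix a primitive $l$-th root of unity $q$ and a logarithm of it,
so that $q^z$ is defined for $z\in\C$. For a finite sum $f=\sum m_\eta e^\eta$
with $\eta\in\Lt$, and for $\lambda\in\Lt$, set
$$f\ev{\lambda}=\sum m_\eta\, q^{2(\eta,\lambda)}.$$

Let $U$ be the quotient of the De Concini--Kac algebra at $q$, with
generators $E_i,F_i,K_\beta$ $(\beta\in Q)$, by the $l$-th powers of the root
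vectors $E_\alpha,F_\alpha$. Its coproduct is
$\Delta E_i=E_i\otimes K_{\alpha_i}+1\otimes E_i$,
$\Delta F_i=F_i\otimes1+K_{-\alpha_i}\otimes F_i$, and $u=U/(K_{l\beta}-1)$.
We have $U=u^-\otimes\C[K_\beta]\otimes u^+$. The algebras $u^\pm$ have
dimension $l^N$, and their socles are spanned by elements $E_*,F_*$ of degree
$\pm2(l-1)\rho$. We write $\tp(E)$ and $\tp(F)$ for the coefficients of $E_*$
in $E\in u^+$ and of $F_*$ in $F\in u^-$. Lusztig's automorphisms $T_w$ act
on $U$, with $T_wK_\beta=K_{w\beta}$. See \cite{Lu,DK} and
\cite[\S1]{AJS}.

A \emph{weight module} is a finite dimensional $\Lt$-graded $U$-module on
which $K_\beta$ acts in weight $\eta$ by $q^{(\beta,\eta)}$. The same formula
defines an operator $K_y$ on it for every $y\in\Lt$. We say that the module
has \emph{class} $x$ if its weights lie in $x+Q$. Simple weight modules are
determined by their highest weights, so a character determines a class in the
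Grothendieck group. Let $Z(\lambda)$ be the baby Verma module of highest
weight $\lambda+(l-1)\rho$. Then $St=Z(0)$ is the simple projective Steinberg
module, and
$$
\ch Z(\lambda)=e^\lambda\ch St,\qquad
\ch St=\prod_{\alpha\in R_+}
\frac{e^{l\alpha/2}-e^{-l\alpha/2}}{e^{\alpha/2}-e^{-\alpha/2}}.
$$
We scale $E_*$ so that $E_*F_*$ acts on the highest vector of $St$ by
$l^{N+r/2}$.

Weight modules form a ribbon category \cite{GP,DGP}. The pivot is
$g=K_{2(1-l)\rho}$, and the $R$-matrix is $\mathsf R=\mathsf H\Theta$. Here
$\mathsf H$ acts in weight $(\eta,\eta')$ by $q^{(\eta,\eta')}$, and
$\Theta\in u^+\otimes u^-$ has total degree zero and constant term
$1\otimes1$. The ribbon operator is
$v=g^{-1}\sum S(\mathsf R_2)\mathsf R_1$. On modules of class $0$ these
operators come from a factorizable ribbon structure on $u$ \cite{Ly,DGP}.

Let $1_\lambda$, $\lambda\in\Lambda$, be the weight idempotents of $u$. The
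right integral of $u$ shifted by $g$ is a nondegenerate trace
\cite{Ly,BBG}, given by
$$\tau(F1_\lambda E)=\tp(F)\tp(E).$$
Let $\cC\subset u^*$ be the space of all traces on $u$. Characters embed $\R$
in $\cC$, and $\dim\R=l^r$. We identify $\Z$ with $\cC$ by
$z\mapsto\tau(\,\cdot\,z)$. For $p\in u^*$ put
$$
\D(p)=({\rm id}\otimes p)\bigl((1\otimes g)\mathsf R_{21}\mathsf R\bigr),
\qquad \cF p=\tau(\,\cdot\,\D(p)),\qquad \cT p=p(\,\cdot\,v).
$$
The Drinfeld map $\D$ is bijective, and it sends $\cC$ onto $\Z$. The
subalgebra $\D(\R)$ is the Harish-Chandra center. The operators $\cF,\cT$ are
invertible, and on $\cC$ they generate the projective action of $SL_2(\ZZ)$
of \cite{LM}. Other conventions replace them by scalar multiples or inverses.

The Weil representation on $\C[\Lambda]$, with basis $e_\nu$, is given by
$$
\cF_\Lambda e_\nu=l^{-r/2}\sum_{\mu\in\Lambda}q^{2(\nu,\mu)}e_\mu,\qquad
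\cT_\Lambda e_\nu=\sigma q^{-(\nu,\nu)}e_\nu,\qquad
\sigma=q^{(l-1)^2(\rho,\rho)} ,
$$
with representatives $\nu,\mu$ taken in $Q$. These operators commute with
$W$. Also $\cT_\Lambda^l=1$, because $(l-1)\rho\in Q$. The corresponding
generators of $SL_2(\ZZ)$ act on $\Lt\oplus\Lt=\Lt\otimes\C^2$ by
$$\mathsf s(x,y)=(y,-x),\qquad \mathsf t(x,y)=(x,x+y).$$
In the standard basis $\bx,\by$ of $\C^2$ we have $\mathsf s\by=\bx$,
$\mathsf t\bx=\bx+\by$ and $\mathsf t\by=\by$.

\section{Twisted traces}\label{sec:tr}

\subsection*{The algebras $u_x$.}
For $x\in\Lt$ let $u_x=U/(K_{l\beta}-q^{l(x,\beta)})$. It acts on every
weight module with weights in $x+P$, and it contains the weight idempotents
$$1_{x+\lambda}=l^{-r}\sum_{\beta\in Q/lQ}q^{-(x+\lambda,\beta)}K_\beta,
\qquad\lambda\in\Lambda.$$
We identify $u_x$ with $u$ as a vector space by
$F1_{x+\lambda}E\leftrightarrow F1_\lambda E$. The product of $u_x$ is then
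an entire function of $x$, and so is the image in $u_x$ of any element of
$U$. The functional $\tau$ becomes a functional $\tau_x$ on $u_x$.

\begin{Lem}\label{lem:link}
Let $\alpha\in R_+$, $0<n<l$, and suppose that
$q^{2(\lambda,\alpha)}=q^{n(\alpha,\alpha)}$. Then there is a weight module
$M$ with
$$\ch M=\frac{1-e^{-n\alpha}}{1-e^{-l\alpha}}\,\ch Z(\lambda).$$
In particular, $Z(\lambda)$ is not simple.
\end{Lem}

\begin{proof}
If $\alpha=\alpha_i$, the hypothesis says that $F_i^n$ takes the highest
vector of $Z(\lambda)$ to a singular vector. Let $M$ be the quotient by the
submodule this vector generates. Its character is read off from a PBW basis
of $u^-$ with $F_i$ on the right. If $\alpha=w\alpha_i$, apply this to
$w^{-1}\lambda$ and twist the module by $T_w^{-1}$. This transforms the
character by $w$ and fixes $\ch St$. Finally, $M$ has the same highest weight
as $Z(\lambda)$, and $\dim M=nl^{N-1}<l^N$.
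\end{proof}

Call $x$ \emph{generic} if $q^{2l(x,\alpha)}\ne1$ for all roots $\alpha$.

\begin{Lem}\label{lem:tau}
For generic $x$ we have
$$\tau_x=l^{-r/2}\sum_{\nu\in\Lambda}
\frac{\tr_{Z(x+\nu)}}{\ch St\ev{x+\nu}}.$$
\end{Lem}

\begin{proof}
First, $\tau_x$ is a trace for every $x$. It vanishes in nonzero degrees, so
it is invariant under conjugation by $K_\beta$. For $a=F1_{x+\lambda}E$ the
commutator $[E_i,F]$ has no component along $F_*$. Therefore
$$\tau_x(E_ia)=\tp(F)\tp(E_iE),\qquad \tau_x(aE_i)=\tp(F)\tp(EE_i).$$
Neither value depends on $x$, and they agree for $x=0$. The same argument
applies to $F_i$.

Let $c(\lambda)$ be the eigenvalue of $E_*F_*$ on the highest vector $m$ of
$Z(\lambda)$. Every nonzero submodule contains $F_*m$, so $Z(\lambda)$ is
simple when $c(\lambda)\ne0$. Write $2(l-1)\rho=\sum n_i\alpha_i$. By the
commutation relations, $c$ is a Laurent polynomial in the variables
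$z_i=q^{(\lambda,\alpha_i)}$, and the exponents of $z_i$ lie in $[-n_i,n_i]$.
On the other hand,
$$
\ch St\ev\lambda=\prod_i z_i^{-n_i}\prod_{\alpha\in R_+}\prod_{n=1}^{l-1}
\bigl(q^{2(\lambda,\alpha)}-q^{n(\alpha,\alpha)}\bigr)
$$
is a square-free Laurent polynomial in which both exponents $\pm n_i$ of
$z_i$ occur. By Lemma~\ref{lem:link}, $c$ vanishes on its zero set. So it
divides $c$, and the quotient is a constant. Evaluating at $\lambda=0$ gives
$c(\lambda)=l^{r/2}\ch St\ev\lambda$.

For generic $x$ the modules $Z(x+\nu)$ are therefore simple. Since $F_*$
kills all weight spaces of a baby Verma module except the highest,
$$\tr_{Z(x+\nu)}(F_*1_{x+\mu+(l-1)\rho}E_*)=\delta_{\mu\nu}\,c(x+\nu).$$
Thus $u_x$, of dimension $l^{2N+r}$, has $l^r$ distinct simple modules of
dimension $l^N$, and it is semisimple. The trace $\tau_x$ is a combination of
their characters, and the last display determines the coefficients.
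\end{proof}

\subsection*{Transformation formulas.}
For a weight module $M$ with weights in $x+P$ and for $y\in\Lt$, define
$\tr^y_M\in u_x^*$ by $\tr_M^y(a)=\tr_M(aK_{2y})$. This functional is
additive on exact sequences, so it depends only on $\ch M$, and linearly so.
Shifting the grading by $l\beta$, $\beta\in P$, multiplies it by
$q^{2l(y,\beta)}$. Hence
$$\Psi_\nu(x,y)=q^{-2(y,\,x+\nu)}\,\tr^y_{Z(x+\nu)}$$
depends only on the class of $\nu\in P$ in $\Lambda$. It is an entire
function of $(x,y)$ with values in $u^*$.

\begin{Prop}\label{prop:Psi}
\begin{enumerate}
\item If $(x,\alpha)=(y,\alpha)=0$, then
$\Psi_\nu(x,y)=\Psi_{s_\alpha\nu}(x,y)$.
\item For each $f\in\C[Q]^W$ there is an element $z_x\in u_x$, entire in $x$,
which acts on $Z(x+\nu)$ by the scalar $f\ev{x+\nu}$ for all $\nu\in Q$.
\item There are entire functions $\cF_{x,y}$ and $\cT_x$ with values in
$\End(u^*)$, equal to $\cF$ and $\cT$ at the origin, such that for $\nu\in Q$
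\begin{align*}
\cF_{x,y}\Psi_\nu(x,y)&=l^{-r/2}\sum_{\mu\in Q/lQ}q^{2(\nu,\mu)}\Psi_\mu(y,-x),\\
\cT_x\Psi_\nu(x,y)&=\sigma q^{-(\nu,\nu)}\Psi_\nu(x,x+y).
\end{align*}
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Take $\nu\in Q$, and let $n\in[0,l)$ be the residue of
$\langle\nu,\alpha^\vee\rangle$. Then $s_\alpha\nu=\nu-n\alpha$ in $\Lambda$,
and we may assume $n\ne0$. Lemma~\ref{lem:link} with $\lambda=x+\nu$ gives
$$\tr^y_{Z(\lambda)}-\tr^y_{Z(\lambda-n\alpha)}
=(1-q^{-2l(y,\alpha)})\tr^y_M=0.$$
The normalizing factors agree because $(y,\alpha)=0$.

(2) Let $M'$ and $M$ have classes $y$ and $x$. On $M'\otimes M$ we have
$$
\mathsf H=q^{-(x,y)}A\,\mathsf H_0,\qquad A=K_x\otimes K_y,\qquad
\mathsf H_0=\sum_{\mu,\nu\in Q/lQ}q^{(\mu,\nu)}1_{y+\mu}\otimes1_{x+\nu}.
$$
It follows that
$\mathsf R_{21}\mathsf R=q^{-2(x,y)}\mathsf M_{x,y}A^2$, where
$$\mathsf M_{x,y}=\mathsf H_0(A\Theta_{21}A^{-1})\,
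\mathsf H_0(A^2\Theta A^{-2})\in u_y\otimes u_x.$$
Conjugation by $A$ multiplies homogeneous terms by exponentials. So
$\mathsf M_{x,y}$ is entire, and $\mathsf M_{0,0}$ is the monodromy element
of $u$. For $p\in u_x^*$ put
$\D_{x,y}(p)=({\rm id}\otimes p)((1\otimes g)\mathsf M_{x,y})\in u_y$.

The partial trace over $M$ of $(1\otimes g)\mathsf R_{21}\mathsf R$ is an
endomorphism of the module $M'$, equal to
$q^{-2(x,y)}\D_{x,y}(\tr^y_M)K_{2x}$. Take $M'=Z(y+\mu)$ with $\mu\in Q$. On
the highest vector only the constant terms of $\Theta$ and $\Theta_{21}$
contribute, so this endomorphism is the scalar
$$\sum_\eta\dim M_\eta\;q^{2(y+\mu+(l-1)\rho,\eta)}q^{-2(l-1)(\rho,\eta)}
=\ch M\ev{y+\mu}.$$
Thus
\begin{equation}\label{eq:hopf}
\D_{x,y}(\tr_M^y)=q^{2(x,y)}\,\ch M\ev{y+\mu}\,K_{-2x}
\qquad\text{on }Z(y+\mu).
\end{equation}
The Weyl modules with highest weights in $Q$ have class $0$, and their
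characters span $\C[Q]^W$. For such $M$ the element $\D_{0,y}(\tr^y_M)$ acts
on $Z(y+\mu)$ by $\ch M\ev{y+\mu}$. This proves (2).

(3) Put $\cF_{x,y}p=\tau_y(\,\cdot\,\D_{x,y}(p))$, with the product taken in
$u_y$. By \eqref{eq:hopf} for $M=Z(x+\nu)$, the element
$\D_{x,y}(\Psi_\nu(x,y))$ acts on $Z(y+\mu)$ as
$$q^{2(\nu,\mu)}\,\ch St\ev{y+\mu}\;q^{2(x,\,y+\mu)}K_{-2x}.$$
Lemma~\ref{lem:tau} now gives the first formula for generic $y$, and it
holds for all $y$ by continuity.

Write $\Theta=\sum_j a_j\otimes b_j$ with homogeneous factors. Then
$v=g^{-1}\sum_jS(b_j)\,\Gamma\,a_j$, where $\Gamma$ acts in weight $\eta$ by
$q^{-(\eta,\eta)}$. On modules of class $x$,
$$\Gamma=q^{(x,x)}\Bigl(\sum_{\mu\in Q/lQ}q^{-(\mu,\mu)}1_{x+\mu}\Bigr)K_{-2x}.$$
Hence $v=q^{(x,x)}v_xK_{-2x}$ for an entire function $v_x\in u_x$, and $v_0$
is the ribbon element of $u$. Evaluating on the highest vector shows that $v$
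acts on $Z(\lambda)$ by $\sigma q^{-(\lambda,\lambda)}$. So $v_x$ acts on
$Z(x+\nu)$ as
$$\sigma q^{-(\nu,\nu)}\,q^{-2(x,\,x+\nu)}K_{2x}.$$
The second formula follows with $\cT_xp=p(\,\cdot\,v_x)$, the product being
taken in $u_x$.
\end{proof}

\section{The modular group action}\label{sec:mod}

\subsection*{A space of diagonal harmonics.}
Let $\cO=\C[[x,y]]$ be the ring of formal power series on $\Lt\oplus\Lt$,
with maximal ideal $\m$. Let $I_\alpha$ be the ideal generated by
$(x,\alpha)$ and $(y,\alpha)$. For a finite $W$-set $X$ put
$$
B(X)=\{\varphi\in\cO^X:\ \varphi_\xi\equiv\varphi_{s_\alpha\xi}
\bmod I_\alpha\ \text{ for all }\xi\in X,\ \alpha\in R_+\}.
$$
The group $W$ acts on $\cO^X$ by $(w\varphi)_\xi=w(\varphi_{w^{-1}\xi})$. The
subring $B(X)$ is stable under $W$ and contains all invariant families.
Taking $X=W$ with the action by left multiplication, define
$$I=\Bigl\{\sum_{w\in W}w^{-1}(\varphi_w):\ \varphi\in\m B(W)\Bigr\}\subset\cO.$$
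This is an ideal, since $(wf)_{w\in W}\in B(W)$ for all $f\in\cO$. It is
stable under $W$, because $B(W)$ is stable under right translations, and
under $GL_2(\C)$, because each $I_\alpha$ is. It contains $\m^W$, as one sees
from constant families.

We regard $\partial\in S(\Lt\oplus\Lt)$ as the functional
$f\mapsto(\partial f)(0)$ on $\cO$, and let $\cH\subset S(\Lt\oplus\Lt)$ be
the annihilator of $I$. Thus $\cH$ is a $W\times GL_2(\C)$-submodule of the
space of diagonal harmonics, which is the annihilator of $\cO\m^W$.
Similarly, $\ell=\sum e_\xi\otimes\partial_\xi$ is the functional
$\varphi\mapsto\sum\partial_\xi(\varphi_\xi)$ on $\cO^X$.

Let $H=\bigoplus_{d=0}^NH_d\subset S(\Lt)$ be the annihilator of the ideal of
$\C[[y]]$ generated by the invariants without constant term. Recall
\cite{St} that $H$ is the regular representation of $W$, that $H_N$ is
spanned by an anti-invariant element $\omega$, and that $H$ consists of the
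functionals $\omega(k\,\cdot\,)$ with $k\in\C[[y]]$. The functional $\omega$
sees only terms of degree $N$, and it is nonzero on
$\delta(y)=\prod_{\alpha\in R_+}(y,\alpha)$. We view
$H_d\otimes S^d\C^2$ as a subspace of
$S^d\Lt\otimes S^d\C^2\subset S^d(\Lt\otimes\C^2)$.

\begin{Lem}\label{lem:H}
\begin{enumerate}
\item Every $\ell\in(\C[X]\otimes\cH)^W$ vanishes on $\m B(X)$.
\item $H_d\otimes S^d\C^2\subset\cH$ for $0\le d\le N$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) If $\varphi\in\m B(X)$ and $\xi\in X$, then
$(\varphi_{w\xi})_{w\in W}\in\m B(W)$. So all components of
$\sum_ww\varphi$ lie in $I$, and
$|W|\,\ell(\varphi)=\ell(\sum_w w\varphi)=0$.

(2) For $\varphi\in\cO^W$ (a family indexed by $W$) and $k\in\C[[y]]$ we have
$$
\omega\Bigl(k\sum_ww^{-1}(\varphi_w)(0,y)\Bigr)=\omega(G),\qquad
G=\sum_w\varepsilon(w)\,w(k)\,\varphi_w(0,y).
$$
If $\varphi\in B(W)$, the terms $w$ and $s_\alpha w$ cancel on the hyperplane
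$(y,\alpha)=0$, so $\delta$ divides $G$. If $\varphi\in\m B(W)$, then $G$ has
order greater than $N$, and $\omega(G)=0$. Hence
$H_d\otimes\by^d\subset\cH$, and the claim follows from the
$GL_2(\C)$-stability of $\cH$.
\end{proof}

The next statement says that $\cH$ has the same $W$-character as Gordon's
quotient of the diagonal coinvariants \cite{Go}.

\begin{Prop}\label{prop:dimH}
As a $W$-module, $\cH\simeq\varepsilon\otimes\C[Q^\vee/(h+1)Q^\vee]$, where
$Q^\vee$ is the coroot lattice. For $\Lg=\mathfrak{sl}_n$, $\cH$ is the space
of all diagonal harmonics.
\end{Prop}

\begin{proof}
Put $V=\Lt\oplus\Lt$ and $A=\C[V]\rtimes W$. We use the following results of
Boixeda Alvarez and Losev \cite[\S\S2.1--2.3 and Theorem 1.2]{BL}. There is a
normal variety $Y$, projective and birational over $V/W$, each of whose
exceptional divisors dominates a stratum of codimension two. It carries a
sheaf $\cP$, locally free on $Y^{reg}$, with a right action of $A$, such that
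$\End\cP=A$ and $\cP^W=\cO_Y$. In particular $\Gamma(\cP)=\C[V]$. Over a
formal neighborhood of a point in a stratum of codimension two, $Y$ is the
minimal resolution, with transversal slice $T^*\mathbb P^1$, and $\cP$ is a
sum of copies of $\cO_{T^*\mathbb P^1}\oplus\cO_{T^*\mathbb P^1}(1)$. Let
$\cL$ be the sign component of $\cP$, and let
$$B_1=\Gamma(Y^{reg},\cP^*\otimes\cL\otimes\cP).$$
Their theorem states that the $W$-module $B_1\otimes_A\C_{triv}$ is
$\C[Q^\vee/(h+1)Q^\vee]$.

We identify $B_1$. Let $V^\circ\subset V$ be the set of points whose
stabilizer has order at most $2$, and let $Y^\circ$ be the part of $Y$ over
$V^\circ/W$. It is smooth, and its complement has codimension at least two,
so $B_1$ can be computed on $Y^\circ$. Let $\tilde V$ be the blow-up of
$V^\circ$ along the fixed loci $V^{s_\alpha}$, with exceptional divisors
$D_\alpha$. Then $Y^\circ=\tilde V/W$, and transversally to $D_\alpha$ the
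map $\pi:\tilde V\to Y^\circ$ is $z\mapsto z^2$.

By their local forms, both $\cP|_{Y^\circ}$ and $\pi_*\cO_{\tilde V}$ are
vector bundles of rank $|W|$ generated by their global sections $\C[V]$. Each
is therefore the torsion-free quotient of
$\cO_{Y^\circ}\otimes_{\C[V]^W}\C[V]$, and they are isomorphic. The pairing
$(f,f')\mapsto\sum_w\varepsilon(w)w(ff')$ with values in $\cL$ is perfect, as
one checks in the coordinate $z$. So
$\cP^*\otimes\cL\simeq\cP\otimes\varepsilon$. Up to a sign twist of the
action of $W$ on the first factor, $B_1$ is thus the ring of functions on
$\tilde V\times_{Y^\circ}\tilde V$.

This fiber product is the union of the graphs
$\{(w^{-1}p,p):p\in\tilde V\}$. The only intersections are those of the
graphs of $w$ and $s_\alpha w$ along $D_\alpha$, where the local equation is
$z_1^2=z_2^2$. Since $\Gamma(\cO_{\tilde V})=\C[V]$, a function on the fiber
product is a family of polynomials $\varphi_w$ with
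$\varphi_w=\varphi_{s_\alpha w}$ on $V^{s_\alpha}$. The completion of this
module at the origin is $B(W)$, and the action of $A$ on the second factor is
the one used above. The map $\varphi\mapsto\sum_w w^{-1}(\varphi_w)$
identifies the $W$-coinvariants of $B(W)/\m B(W)$ with $\cO/I$. Hence
$B_1\otimes_A\C_{triv}\simeq\varepsilon\otimes\cO/I$. This proves the first
claim, since $W$-modules are self-dual. The second follows from Haiman's
theorem \cite{Ha2} that the diagonal harmonics of $S_n$ have dimension
$(n+1)^{n-1}$.
\end{proof}

\subsection*{The embedding into the center.}
The Taylor expansions of the $\Psi_\nu$ at the origin define an $\cO$-linear
map
$$\Psi:\cO\otimes u\to\cO^\Lambda,\qquad
a\mapsto(\Psi_\nu(x,y)(a))_{\nu\in\Lambda}.$$
Let $\cJ$ be its image. By Proposition~\ref{prop:Psi}(1),
$\cJ\subset B(\Lambda)$. Define bijections of $\cO^\Lambda$ by
$$
(\hat\cF\varphi)_\nu=l^{-r/2}\sum_\mu q^{2(\nu,\mu)}\varphi_\mu\circ\mathsf s,
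\qquad
(\hat\cT\varphi)_\nu=\sigma q^{-(\nu,\nu)}\varphi_\nu\circ\mathsf t.
$$
Proposition~\ref{prop:Psi}(3) says that for $a\in u$
\begin{equation}\label{eq:intertwine}
\Psi(\cF_{x,y}^*a)=\hat\cF\Psi(a),\qquad \Psi(\cT_x^*a)=\hat\cT\Psi(a),
\end{equation}
where the star denotes the transpose. The operators $\cF^*_{x,y}$ and
$\cT_x^*$ are invertible on $\cO\otimes u$, being invertible at the origin.
Since $\hat\cF$ and $\hat\cT$ are semilinear over $\cO$, we get
$\hat\cF\cJ=\cJ=\hat\cT\cJ$.

\begin{Lem}\label{lem:gen}
The module $\cJ$ contains every $W$-invariant element of $\cO^\Lambda$.
\end{Lem}

\begin{proof}
Let $\cA$ be the ring of $\cO$-linear endomorphisms of $\cO^\Lambda$ that
preserve $\cJ$. It is normalized by $\hat\cF$ and $\hat\cT$. Both $\cJ$ and
$\cA$ are closed in the $\m$-adic topology.

By Proposition~\ref{prop:Psi}(2), $\cA$ contains multiplication by the family
$(f\ev{x+\nu})_\nu$ for every $f\in\C[Q]^W$. On $\C[Q]$, the map
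$f\mapsto(f\ev{x+\nu})_\nu$ is the Taylor expansion at $l^r$ distinct points
of a torus. It is $W$-equivariant and has dense image in $\C[[x]]^\Lambda$.
By averaging, $\cA$ contains multiplication by every invariant element of
$\C[[x]]^\Lambda$. The operator $\hat\cF\hat\cT^l\hat\cF^{-1}$ is the
substitution $(x,y)\mapsto(x-ly,y)$, so the same holds for
$\C[[x-ly]]^\Lambda$. Finally, conjugating multiplication by
$(\sum_wq^{2(\nu,w\gamma)})_\nu$ with $\hat\cF$, we find in $\cA$ the
operators
$$(C_\gamma\varphi)_\nu=\sum_{w\in W}\varphi_{\nu+w\gamma},\qquad\gamma\in Q.$$

All components of $\Psi(1)$ equal $\ch St\ev y$, which is a unit of $\cO$.
So $\cJ$ contains the constant family $1$.

Let $\hat W=W\ltimes lQ$. As $l\ge h$, the point $(1-l)\rho\in Q$ lies on no
reflecting hyperplane of $\hat W$. Let $\lambda_0$ be its conjugate in the
open fundamental alcove. The orbit $W\lambda_0\subset\Lambda$ is free. For
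$f\in\cO$, let $\varphi^f$ be the invariant family supported on this orbit
with $\varphi^f_{w\lambda_0}=wf$. Products of elements of $\C[[x]]$ and
$\C[[x-ly]]$ span a dense subspace of $\cO$. Hence $\varphi^f\in\cJ$ for all
$f$.

Any orbit in $\Lambda$ is represented by a point $\lambda\in Q$ of the closed
fundamental alcove. The points of $\hat W\lambda_0$ nearest to $\lambda$ are
exactly the $\hat w\lambda_0$ with $\hat w\lambda=\lambda$. Indeed, no
reflecting hyperplane strictly separates a nearest point from $\lambda$, so
$\hat w^{-1}\lambda$ lies in the closed alcove and equals $\lambda$. Put
$\gamma=\lambda_0-\lambda$. The points $\lambda+w\gamma$ that belong to
$\hat W\lambda_0$ are then exactly these nearest points, and each occurs
$|{\rm Stab}_W\gamma|$ times. Taking linear parts identifies the stabilizer
of $\lambda$ in $\hat W$ with the stabilizer $W_\lambda$ of its class in
$\Lambda$. Therefore
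$$(C_\gamma\varphi^f)_\lambda=|{\rm Stab}_W\gamma|\sum_{w\in W_\lambda}wf.$$
The family $C_\gamma\varphi^f\in\cJ$ is invariant, and its component at
$\lambda$ is an arbitrary $W_\lambda$-invariant series. Multiplying by the
indicator function of $W\lambda$, which is an operator in $\cA$, we obtain
every invariant family supported on this orbit.
\end{proof}

\begin{Thm}\label{thm:main}
The formula
$$\iota\Bigl(\sum_\nu e_\nu\otimes\partial_\nu\Bigr)
=\sum_\nu(\partial_\nu\Psi_\nu)(0,0)$$
defines an injective linear map
$\iota:(\C[\Lambda]\otimes\cH)^W\to\cC\simeq\Z$, and
$$\cF\circ\iota=\iota\circ(\cF_\Lambda\otimes\mathsf s),\qquad
\cT\circ\iota=\iota\circ(\cT_\Lambda\otimes\mathsf t).$$
\end{Thm}

\begin{proof}
Let $\ell\in(\C[\Lambda]\otimes\cH)^W$. Then $\iota(\ell)(a)=\ell(\Psi(a))$
for $a\in u$, and $\ell$ vanishes on $\m\cJ=\Psi(\m\otimes u)$ by
Lemma~\ref{lem:H}(1).

Let $a,b\in u$ with $a$ homogeneous of degree $\gamma$, and write $\cdot_x$
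for the product of $u_x$. Cyclicity of the trace gives
$\Psi(a\cdot_xb)=q^{2(y,\gamma)}\Psi(b\cdot_xa)$. Modulo $\m\otimes u$ the
product $\cdot_x$ is that of $u$. So $\Psi(ab-ba)\in\m\cJ$, and
$\iota(\ell)\in\cC$.

In the same way, \eqref{eq:intertwine} gives
$\Psi(\cF^*a)\equiv\hat\cF\Psi(a)$ modulo $\m\cJ$. Since
$\ell\circ\hat\cF=(\cF_\Lambda\otimes\mathsf s)\ell$, the formula for $\cF$
follows. The argument for $\cT$ is identical.

If $\iota(\ell)=0$, then $\ell$ vanishes on $\Psi(u)+\m\cJ=\cJ$. By
Lemma~\ref{lem:gen} it vanishes on all invariant families. Being invariant,
it is zero.
\end{proof}

If $l$ is prime to $h$, an element $w\in W$ has $l^{\dim\Lt^w}$ fixed points
in $\Lambda$, and $(h+1)^{\dim\Lt^w}$ in $Q^\vee/(h+1)Q^\vee$
\cite[\S7]{Ha1}. By Proposition~\ref{prop:dimH}, the image of $\iota$ then
has dimension
\begin{equation}\label{eq:dim}
\frac1{|W|}\sum_{w}\varepsilon(w)\bigl(l(h+1)\bigr)^{\dim\Lt^w}
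=\frac1{|W|}\prod_{i=1}^r\bigl(l(h+1)-m_i\bigr),
\end{equation}
where the $m_i$ are the exponents of $W$. The same formula gives the
dimension of the geometric subalgebra of $\Z$ in \cite{BBASV,HKL}. We do not
show that the two subspaces coincide.

\begin{Cor}\label{cor:A}
Let $\Lg=\mathfrak{sl}_n$, and let $DH_n$ be the space of diagonal harmonics
of $S_n$. Then $\Z$ contains the representation
$(\C[\Lambda]\otimes DH_n)^{S_n}$ of the modular group, of dimension
$\frac1{(n+1)l}\binom{(n+1)l}{n}$. If $n=3$ or $4$ and $l>n$ is prime, this
is all of $\Z$.
\end{Cor}

\begin{proof}
The first claim follows from Theorem~\ref{thm:main},
Proposition~\ref{prop:dimH} and \eqref{eq:dim}. For $n=3,4$ and prime $l>n$,
Lachowska and Qi \cite{LQ1,LQ2} proved that $\dim\Z$ equals this number.
\end{proof}

\section{From $\bPr$ to the Verlinde algebra}\label{sec:chain}

\subsection*{The Grothendieck ring.}
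For $f\in\C[P]^W$ let $[f]\in\R$ be the restriction to $u$ of the virtual
module over Lusztig's quantum group with character $f$. The map
$f\mapsto[f]$ is a surjective ring homomorphism. For $\eta\in P$, let
$\chi_\eta\in\R$ be the image of the Weyl character
$\sum_w\varepsilon(w)e^{w\eta}/\sum_w\varepsilon(w)e^{w\rho}$. The ideal
$\bJ$ of \cite[\S2]{La1} is spanned by the sums $\chi_\eta+\chi_{s\eta}$ over
the reflections $s\in W\ltimes lQ$. Equivalently, it is spanned by the
differences $\chi_\eta-\chi_{\eta+l\beta}$ with $\beta\in Q$. By definition
$\bVr=\R/\bJ$.

By Lemma~\ref{lem:H}(2), $\iota$ is defined on each $Vr_d\otimes S^d\C^2$,
with $Vr_d$ as in \eqref{eq:Vrd}. We identify $H$ with
$\bigoplus_dH_d\otimes\by^d\subset\cH$, so that it acts by differentiation in
$y$. The series
$$\delta_l(y)=\prod_{\alpha\in R_+}\bigl(q^{l(y,\alpha)}-q^{-l(y,\alpha)}\bigr)$$
has as its lowest term a nonzero multiple of $\delta$. Normalize $\omega$ by
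$\omega(\delta_l)=1$, and put
$\omega_\eta=\omega(q^{2(y,\eta)}\,\cdot\,)\in H$. Note that
$w\omega_\eta=\varepsilon(w)\omega_{w\eta}$, and that the component of
$\omega_\eta$ of degree $N$ is $\omega$.

\begin{Prop}\label{prop:R}
For $\eta\in P$ we have $\chi_\eta=\iota(\ell_\eta)$, where
$$\ell_\eta=\sum_{w\in W}\varepsilon(w)\,e_{w\eta}\otimes\omega_{w\eta}.$$
The map $\iota$ restricts to an isomorphism
$(\C[\Lambda]\otimes H)^W\simeq\R$.
\end{Prop}

\begin{proof}
Let $M$ be the virtual Weyl module defining $\chi_\eta$. Its character
satisfies
$$\prod_{\alpha\in R_+}(e^{l\alpha/2}-e^{-l\alpha/2})\cdot\ch M
=\sum_w\varepsilon(w)\ch Z(w\eta).$$
The product is a combination of exponentials $e^{l\beta}$ with $\beta\in P$.
Passing to twisted traces, we obtain for $a\in u$
$$\delta_l(y)\,\tr^y_M(a)
=\sum_w\varepsilon(w)\,q^{2(y,w\eta)}\,\Psi_{w\eta}(0,y)(a).$$
Apply $\omega$ to both sides. The left side gives $\tr_M^0(a)=\chi_\eta(a)$,
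and the right side gives $\iota(\ell_\eta)(a)$. So
$\R\subset\iota((\C[\Lambda]\otimes H)^W)$. Both spaces have dimension $l^r$,
because $H$ is the regular representation.
\end{proof}

Define $\R_{-1}=0$, and for $0\le d\le N$ put
$$\R_d=\{p\in\R:\ (v^l-1)^{d+1}\D(p)=0\}.$$

\begin{Thm}\label{thm:chain}
\begin{enumerate}
\item $\R_d=\iota\bigl(\bigoplus_{k\le d}Vr_k\otimes\by^k\bigr)$. In
particular, $\R_N=\R$ and $\R_d/\R_{d-1}\simeq Vr_d$.
\item Each $\R_d$ is an ideal. An element $[f]$ acts on
$\R_d/\R_{d-1}\simeq Vr_d$ as multiplication by the image of $f$ in
$(Vr)^+=\C[\Lambda]^W$.
\item $\R_0=\bPr$, and
$\iota(\sum_we_{w\nu}\otimes1)=[St]\cdot[\sum_we^{w\nu}]$ for $\nu\in P$.
\item $\R_{N-1}=\bJ$, so that $\bVr\simeq Vr_N$.
\end{enumerate}
\end{Thm}

\begin{proof}
(1) As $\tau$ is nondegenerate, the condition defining $\R_d$ is equivalent
to $(\cT^l-1)^{d+1}\cF p=0$. For $\xi\in Vr_k$, Theorem~\ref{thm:main} gives
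\begin{equation}\label{eq:jordan}
(\cT^l-1)^j\,\cF\,\iota(\xi\otimes\by^k)
=\iota\bigl(\cF_\Lambda\xi\otimes(\mathsf t^l-1)^j\bx^k\bigr).
\end{equation}
The vectors $(\mathsf t^l-1)^j\bx^k$ with $0\le j\le k$ form a basis of
$S^k\C^2$, and those with $j>k$ vanish. The claim follows from
Proposition~\ref{prop:R} and the injectivity of $\iota$.

(2) For $\gamma\in P$ define an operator on $\C[\Lambda]\otimes H$ by
$$A_\gamma(e_\nu\otimes\partial)
=e_{\nu+\gamma}\otimes\partial(q^{2(y,\gamma)}\,\cdot\,).$$
If $f=\sum m_\gamma e^\gamma$ is $W$-invariant, then
$$[f]\chi_\eta=\sum m_\gamma\chi_{\eta+\gamma},\qquad
\sum m_\gamma A_\gamma\ell_\eta=\sum m_\gamma\ell_{\eta+\gamma}.$$
So $\iota$ carries $\sum m_\gamma A_\gamma$ to multiplication by $[f]$. It
remains to note that $\partial(q^{2(y,\gamma)}\,\cdot\,)$ equals $\partial$
plus terms of lower degree.

(3) We have $\Psi_\nu(0,0)=[Z(\nu)]$, and
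$\sum_w\ch Z(w\nu)=\ch St\cdot\sum_we^{w\nu}$. This gives the formula. It
also shows that $\R_0=[St]\cdot\R\subset\bPr$. By
Proposition~\ref{prop:Psi}(1) we have $[Z(w\nu)]=[Z(\nu)]$, so every
$[Z(\nu)]$ lies in $\R_0$. Projective modules are filtered by baby Verma
modules \cite[\S2]{AJS}, and hence $\bPr\subset\R_0$.

(4) By Proposition~\ref{prop:R}, the surjection $\R\to\R/\R_{N-1}\simeq Vr_N$
sends $\chi_\eta$ to $\sum_w\varepsilon(w)e_{w\eta}\otimes\omega$. It
therefore kills $\bJ$. For $\beta\in P$ dominant, the simple module
$L(l\beta)$ is trivial over $u$, and its weights lie in $l\beta+lQ$. Thus
$$\dim L(l\beta)\cdot\chi_\eta=[L(l\beta)]\,\chi_\eta
\equiv\dim L(l\beta)\cdot\chi_{\eta+l\beta}\pmod{\bJ}.$$
So the class of $\chi_\eta$ in $\bVr$ depends only on $\eta$ modulo $lP$, and
it is anti-invariant in $\eta$. Hence $\dim\bVr$ is at most the dimension of
the anti-invariants in $\C[\Lambda]$, which is $\dim Vr_N$.
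\end{proof}

\subsection*{The representation generated by $\R$.}
Let $\cM\subset\cC$ be the smallest subspace that contains $\R$ and is stable
under $\cF$ and $\cT$.

\begin{Thm}\label{thm:envelope}
The map $\iota$ gives an isomorphism of projective representations of
$SL_2(\ZZ)$
$$\cM\simeq\bigoplus_{d=0}^NVr_d\otimes S^d\C^2,$$
where the group acts on $Vr_d$ through $\cF_\Lambda,\cT_\Lambda$ and on
$S^d\C^2$ in the standard way. As a subspace of $\Z$, $\cM$ is the subalgebra
generated by the Harish-Chandra center and the ribbon element. Its dimension
is
$$\dim\cM=l^r+\frac N2\,(l^r-l^{r-1}).$$
\end{Thm}

\begin{proof}
Let $\cM'=\iota(\bigoplus_dVr_d\otimes S^d\C^2)$. It is stable by
Theorem~\ref{thm:main} and contains $\R$ by Proposition~\ref{prop:R}. By
\eqref{eq:jordan},
$$\cM'\subset\sum_{j\ge0}\cT^j\cF\R\subset\cM\subset\cM'.$$
So the three spaces are equal. Under the identification $\cC\simeq\Z$, the
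sum in the middle is $\sum_jv^j\D(\R)$, which is the subalgebra in question.

An orbit $W\nu\subset\Lambda$ contributes $\dim H_d^{W_\nu}$ to $\dim Vr_d$.
The stabilizer $W_\nu$ is the linear part of a point stabilizer in
$W\ltimes lQ$, so it is a reflection group. Its number of reflections is
$$N_\nu=\#\{\alpha\in R_+:\langle\nu,\alpha^\vee\rangle\equiv0\bmod l\}.$$
The polynomial $\sum_d\dim H_d^{W_\nu}\,z^d$ is the quotient of the
Poincar\'e polynomials of $W$ and $W_\nu$. It is palindromic of degree
$N-N_\nu$, and its value at $1$ is $|W\nu|$. Therefore
$$\dim\cM=\sum_d(d+1)\dim Vr_d
=\sum_{\nu\in\Lambda}\Bigl(1+\frac{N-N_\nu}2\Bigr).$$
Each coroot vanishes on $l^{r-1}$ elements of $P/lP$, so
$\sum_\nu N_\nu=Nl^{r-1}$.
\end{proof}

\begin{Cor}
We have $(v^l-1)^{N+1}=0$ and $(v^l-1)^N\neq0$. An element of $SL_2(\ZZ)$
which acts on $\Z$ by a scalar is $\pm1$.
\end{Cor}

\begin{proof}
Since $\Lambda$ has a free orbit, $Vr_N\ne0$. So $\R_{N-1}$ is a proper
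ideal, and the unit of $\R$ lies in $\R_N\setminus\R_{N-1}$. Its image under
$\D$ is $1$, which gives the first claim. An element acting by a scalar on
$Vr_N\otimes S^N\C^2$ acts by a scalar on $S^N\C^2$, and so it is $\pm1$.
\end{proof}

For $\mathfrak{sl}_3$, the spaces $H_d\otimes S^d\C^2$ account for $15$ of
the $16$ dimensions of $DH_3$. The remaining one is
$\wedge^2\Lt\otimes\wedge^2\C^2$, on which $W$ acts by the sign. For prime
$l>3$, Corollary~\ref{cor:A} thus gives the full analog of
\eqref{eq:Kerler}:
$$
\Z\simeq\bPr\ \oplus\ (Vr_1\otimes\C^2)\ \oplus\ (Vr_2\otimes S^2\C^2)\
\oplus\ (\bVr\otimes S^3\C^2)\ \oplus\ \bVr .
$$
Here $Vr_1\simeq Vr_2\simeq(\C[\Lambda]\otimes\Lt)^W$. Unlike in rank one,
the Verlinde representation also occurs as a direct summand by itself.

We close by comparing the two ends of the chain with a general layer.

\medskip
\begin{center}
\renewcommand{\arraystretch}{1.4}
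\begin{tabular}{l|c|c|c}
 & $\bPr$ & layer $d$ & $\bVr$\\
\hline
position in $\R$ & $\R_0$ & $\R_d/\R_{d-1}$ & $\R/\R_{N-1}$\\
model & $\C[\Lambda]^W$ & $(\C[\Lambda]\otimes H_d)^W$
 & $(\C[\Lambda]\otimes\varepsilon)^W$\\
dimension & all orbits & $\sum_{W\nu}\dim H_d^{W_\nu}$ & free orbits\\
summand of $\cM$ & $\bPr$ & $Vr_d\otimes S^d\C^2$ & $\bVr\otimes S^N\C^2$\\
Jordan blocks of $\cT$ there & size $1$ & size $d+1$ & size $N+1$\\
\hline
\end{tabular}
\end{center}

\end{document}
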